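\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\comm}{Comm}
\DeclareMathOperator{\conv}{conv}
\newcommand{\cat}{{\rm CAT(0)}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cent}{\mathrm{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Commensurators in biautomatic groups]{Commensurators in biautomatic groups:\\ pumping and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F10, 20F67, 20E06}

\begin{abstract}
We give a short proof of the theorem of Leary and Minasyan which underlies their examples of non-biautomatic \cat{} groups: if $H$ is a quasiconvex abelian subgroup of a biautomatic group, then its commensurator induces only a finite subgroup of $\comm(H)$. The pumping lemma produces a polytope in $H\otimes\R$, and the commensurator permutes its vertices. We also recover Valiunas's extension to all finitely generated abelian subgroups, and the characterizations of the Leary--Minasyan groups that are residually finite, \cat{} or biautomatic.
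\end{abstract}

\maketitle

\section{Introduction}

Biautomatic groups were introduced by Gersten and Short \cite{GS}, as part of the theory presented in \cite{Eps}. They include the hyperbolic groups and the \cat{} cubical groups \cite{NR}, and for many years it was not known whether they include all \cat{} groups. In 2019 Leary and Minasyan \cite{LM} showed that they do not. One of their counterexamples is
\[
G_P=\langle a,b,t \mid [a,b]=1,\ ta^2b^{-1}t^{-1}=a^2b,\ tab^2t^{-1}=a^{-1}b^2\rangle .
\]
Here $t$ commensurates $\langle a,b\rangle\cong\Z^2$ and induces on it the rotation through $\arccos(3/5)$. This rotation has infinite order, because its trace $6/5$ is not an algebraic integer. It therefore preserves a disc but no polygon. We shall see that a biautomatic structure would provide an invariant polygon.

More generally, let $L=\Z^n$, let $A\in GL(n,\Q)$, and let $L'$ be a finite-index subgroup of $L\cap A^{-1}L$. Put $L''=AL'$ and consider the HNN-extension
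\[
G(A,L')=\langle L,t \mid tct^{-1}=Ac \text{ for all } c\in L'\rangle .
\]
The following theorem describes these groups.

\begin{thm}[{\cite[Theorem~1.1]{LM}}]\label{thm:hnn}
For $G=G(A,L')$ the following hold.
\begin{enumerate}
\item $G$ is residually finite if and only if it is linear, and this happens exactly when $L'=L$, or $L''=L$, or $A$ is $GL(n,\Q)$-conjugate into $GL(n,\Z)$.
\item $G$ is \cat{} exactly when $A$ is $GL(n,\R)$-conjugate into $O(n)$.
\item $G$ is biautomatic if and only if it is virtually biautomatic, and this happens exactly when $A$ has finite order.
\end{enumerate}
\end{thm}

The difficult assertion is the failure of biautomaticity in (3). It rests on the main theorem of \cite{LM}, and our purpose is to give a simpler proof of that theorem.

\begin{thm}[{\cite[Theorem~1.2]{LM}}]\label{thm:main}
Let $(\cA,\cL)$ be a biautomatic structure on a group $G$, and let $H$ be an $\cL$-quasiconvex abelian subgroup. Then the natural homomorphism $\comm_G(H)\to\comm(H)$ has finite image. Thus its kernel $\comm^0_G(H)$ is a finite-index normal subgroup of $\comm_G(H)$, and each finitely generated subgroup of this kernel centralizes some finite-index subgroup of $H$.
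\end{thm}

Valiunas later removed the quasiconvexity hypothesis. We obtain his result from Theorem~\ref{thm:main} in a few lines.

\begin{thm}[{\cite[Theorem~1.2]{Val}}]\label{thm:fg}
The conclusion of Theorem~\ref{thm:main} holds for every finitely generated abelian subgroup $H$ of a biautomatic group $G$.
\end{thm}

We know of two earlier proofs of Theorem~\ref{thm:main}. Both begin by inducing a biautomatic structure on an abelian subgroup, and then analyse that structure along lines going back to Neumann and Shapiro \cite{NS}. Leary and Minasyan show that its boundary is finite, construct an action of the commensurator on the boundary, and identify the kernel of the action. Valiunas uses the Neumann--Shapiro triangulation of the sphere to build a piecewise linear function approximating the length of normal forms, and shows that such a function has a finite symmetry group. There is also an argument of Bridson for the rank two examples, sketched in \cite[Section~9]{LM}. It relies on his finiteness theorem for the quasiconvex subgroups of a biautomatic abelian group \cite[Proposition~2.2]{Bri}.

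Our proof uses no induced structure, boundary or triangulation. We cut short loops out of a normal form for $h\in H$, one at a time. Each loop has a \emph{velocity} in $H\otimes\R$, namely its displacement divided by its length. Only finitely many velocities occur, so together with $0$ they have a polytope $\Pi$ as their convex hull. Up to a bounded error, an element with a normal form of length $m$ lies in $m\Pi$. Conjugation by a fixed element changes the length of normal forms by a bounded amount, and pumping a loop then shows that the commensurator carries its velocity into $\Pi$. Because we pass to the convex hull, we never have to understand how different loops fit together.

The idea of using the length of normal forms as the invariant is due to Valiunas \cite{Val}, and the loops of the automaton already play a central role in \cite{NS,LM}. The convex hull of the velocities of cycles in a finite graph is familiar in other subjects. It is the rotation set of Ziemian \cite{Zie} and the velocity polytope of Fritz \cite{Fri}; see also Kotani and Sunada \cite{KS}. Fritz uses it to show that a periodic graph cannot be isotropic. What we add is the observation that the commensurator preserves such a polytope, and that this can be checked directly.

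Section~\ref{sec:background} fixes notation and proves one standard lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:polytope}, and Theorem~\ref{thm:fg} in Section~\ref{sec:fg}. These three sections use no results from the literature on automatic groups. In Section~\ref{sec:hnn} we prove Theorem~\ref{thm:hnn}, and Section~\ref{sec:closing} contains two closing remarks.

\section{Background and notation}\label{sec:background}

\subsection{Commensurators}\label{subsec:comm}
For $H\leqslant G$, the \emph{commensurator} $\comm_G(H)$ is the group of all $g\in G$ such that $H\cap gHg^{-1}$ has finite index in both $H$ and $gHg^{-1}$. The \emph{abstract commensurator} $\comm(H)$ is the group of isomorphisms between finite-index subgroups of $H$, two being identified when they agree on a finite-index subgroup. Conjugation gives a homomorphism $\comm_G(H)\to\comm(H)$. An element lies in its kernel $\comm^0_G(H)$ precisely when it centralizes a finite-index subgroup of $H$. Finitely many such elements centralize a common finite-index subgroup. So in Theorems~\ref{thm:main} and~\ref{thm:fg} we need only prove that $\comm_G^0(H)$ has finite index in $\comm_G(H)$.

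Suppose that $H$ is finitely generated and abelian. Let $H_\R=H\otimes\R$, and write $[h]$ for the image of $h\in H$ in this vector space. The inclusion of a finite-index subgroup of $H$ becomes an isomorphism after tensoring with $\R$. Hence there is a homomorphism $\rho\colon\comm_G(H)\to GL(H_\R)$ determined by
\[
\rho(g)[h]=[ghg^{-1}]\qquad\text{for } h\in H\cap g^{-1}Hg .
\]
Its kernel is $\comm_G^0(H)$. Indeed, if $\rho(g)$ is trivial and $m$ is the order of the torsion subgroup of $H$, then $g$ centralizes the finite-index subgroup $\{h^m\mid h\in H\cap g^{-1}Hg\}$. The reverse inclusion is clear.

\subsection{Biautomatic structures and the length of normal forms}
Let $\cA$ be a finite generating set of $G$, closed under inversion. We write $|g|$ for the word length of $g\in G$ and $\mathrm d(g,g')=|g^{-1}g'|$ for the word metric. A word $W\in\cA^*$ has length $|W|$ and represents the element $\ov W\in G$. Its prefix of length $\min\{i,|W|\}$ is denoted by $W(i)$.

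Let $\cL\subseteq\cA^*$ be the language accepted by a deterministic finite automaton $\mathfrak A$, and suppose that $\cL$ maps onto $G$. The pair $(\cA,\cL)$ is a \emph{biautomatic structure} if there is $\zeta\ge0$ such that
\begin{equation}\label{eq:ft}
\mathrm d\bigl(x\,\ov{U(i)},\ov{V(i)}\bigr)\le\zeta\qquad\text{for all } i\ge0,
\end{equation}
whenever $U,V\in\cL$ and $\ov V=x\ov Uy$ with $|x|,|y|\le1$.

A subgroup $H$ is \emph{$\cL$-quasiconvex} if the elements $\ov{W(i)}$, for $W\in\cL$ with $\ov W\in H$ and $i\ge0$, lie within a bounded distance of $H$. Equivalently, these elements lie in finitely many right cosets of $H$.

For $g\in G$ define
\[
\ell(g)=\min\{|W| \mid W\in\cL,\ \ov W=g\}.
\]
The next lemma is a form of \cite[Lemma~2.3.9]{Eps}.

\begin{lemma}\label{lem:length}
There is $C\ge0$ such that $\ell(xgy)\le\ell(g)+C(|x|+|y|)$ for all $g,x,y\in G$.
\end{lemma}

\begin{proof}
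Let $C$ be the number of states of $\mathfrak A$ times the number of elements in a ball of radius $\zeta$. By induction it is enough to show that $\ell(xgy)\le\ell(g)+C$ when $|x|,|y|\le1$. Let $U$ and $V$ be shortest words in $\cL$ for $g$ and $xgy$. By \eqref{eq:ft}, each prefix $V(i)$ with $|U|\le i\le|V|$ represents an element within distance $\zeta$ of $xg$. If $|V|>|U|+C$, then two of these prefixes represent the same element and lead to the same state. Deleting the letters between their ends gives a shorter word in $\cL$ for $xgy$, a contradiction.
\end{proof}

\section{The action of the commensurator on a polytope}\label{sec:polytope}

Fix a biautomatic structure $(\cA,\cL)$ on $G$ and an $\cL$-quasiconvex subgroup $H$. The following version of the pumping lemma does not require $H$ to be abelian.

\begin{lemma}\label{lem:pump}
There are finite sets $D\subseteq H\times\{1,2,\dots\}$ and $E\subseteq H$ with the following properties.
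\begin{enumerate}
\item[(a)] If $(z,k)\in D$, then $\ell(z^j)-jk$ is bounded above for $j\ge1$.
\item[(b)] Every $h\in H$ can be written as $h=z_1\cdots z_re$, where $r\ge0$, $e\in E$, $(z_i,k_i)\in D$ and $k_1+\dots+k_r\le\ell(h)$.
\end{enumerate}
In particular, $H$ is finitely generated.
\end{lemma}

\begin{proof}
Let $N$ be the number of states of $\mathfrak A$ times the number of right cosets of $H$ occurring in the definition of quasiconvexity. Let $E=\{h\in H\mid\ell(h)<N\}$. Let $D$ consist of all pairs $(z,k)$ with $z\in H$, $|z|\le2N$ and $1\le k\le N$ that satisfy the bound in (a). We prove (b) by induction on $\ell(h)$.

If $\ell(h)<N$, take $r=0$. Otherwise let $W$ be a shortest word in $\cL$ for $h$. Among the prefixes $W(0),\dots,W(N)$ there are two, say $U$ and $UV$ with $V$ non-empty, that lead to the same state and satisfy $H\ov U=H\ov{UV}$. Write $W=UVT$ and put
\[
z=\ov{UV}\;\ov U^{\,-1},\qquad k=|V|,\qquad h'=\ov{UT}.
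\]
Then $z\in H$, $|z|\le2N$, $1\le k\le N$ and $h=zh'$, so $h'\in H$. For every $j\ge0$ the word $UV^jT$ belongs to $\cL$ and represents $z^jh'$. Therefore
\[
\ell(z^jh')\le\ell(h)+(j-1)k\qquad\text{for all } j\ge0 .
\]
Together with Lemma~\ref{lem:length}, this shows that $(z,k)\in D$. Taking $j=0$ gives $\ell(h')\le\ell(h)-k$, and applying the induction hypothesis to $h'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:pump} the abelian group $H$ is finitely generated, so it suffices to show that the homomorphism $\rho$ of Subsection~\ref{subsec:comm} has finite image. Consider the polytope
\[
\Pi=\conv\bigl(\{0\}\cup\{[z]/k\mid(z,k)\in D\}\bigr)\subseteq H_\R .
\]
Since $\Pi$ is convex and contains $0$, Lemma~\ref{lem:pump}(b) gives
\begin{equation}\label{eq:key}
[h]\in\ell(h)\,\Pi+[E]\qquad\text{for all } h\in H .
\end{equation}
In particular, $H$ has finite image in the quotient of $H_\R$ by the span of $\Pi$. A finite subgroup of a real vector space is trivial, so $\Pi$ spans $H_\R$.

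Let $g\in\comm_G(H)$ and $(z,k)\in D$. By Lemmas~\ref{lem:length} and~\ref{lem:pump}(a), there is $c\ge0$ such that $\ell(gz^jg^{-1})\le jk+c$ for all $j\ge1$. For infinitely many $j\ge1$ the element $gz^jg^{-1}$ lies in $H$, and for these $j$ we obtain from \eqref{eq:key} that
\[
j\,\rho(g)[z]=[gz^jg^{-1}]\in(jk+c)\,\Pi+[E].
\]
Divide by $jk$ and let $j\to\infty$. As $\Pi$ is compact and $E$ is finite, it follows that $\rho(g)\bigl([z]/k\bigr)\in\Pi$. Hence $\rho(g)\Pi\subseteq\Pi$, and the same inclusion for $g^{-1}$ gives $\rho(g)\Pi=\Pi$.

Thus the image of $\rho$ permutes the finitely many vertices of $\Pi$. These vertices span $H_\R$, so the image is finite.
\end{proof}

\section{The case of a finitely generated abelian subgroup}\label{sec:fg}

We keep the biautomatic structure $(\cA,\cL)$ on $G$. The supply of quasiconvex subgroups comes from a result of Gersten and Short, whose proof we include.

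\begin{lemma}[{\cite[Proposition~4.3]{GS}}]\label{lem:cent}
The centralizer $\Cent_G(X)$ of a finite subset $X\subseteq G$ is $\cL$-quasiconvex.
\end{lemma}

\begin{proof}
Let $W\in\cL$ represent an element of $\Cent_G(X)$, let $u=\ov{W(i)}$, and let $x\in X$. We have $\ov W=x\ov Wx^{-1}$. Conjugating by one letter of $x$ at a time and applying \eqref{eq:ft} at each step, we find that $|u^{-1}xu|=\mathrm d(xu,u)\le\zeta|x|$. So there are only finitely many possibilities for the tuple $(u^{-1}xu)_{x\in X}$. This tuple determines the coset $\Cent_G(X)u$.
\end{proof}

As in \cite{GS,Val}, we enlarge an abelian subgroup to the centre of its centralizer. Minimizing the rank ensures that no commensurating elements are lost in the process. A similar enlargement is used for \cat{} groups in \cite{HP}.

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
For a finite-index subgroup $K\leqslant H$, put $\widehat K=\Cent_G(\Cent_G(K))$. Since $K$ is abelian, $\widehat K$ is the centre of $\Cent_G(K)$, so it is abelian and contains $K$. By Lemmas~\ref{lem:cent} and~\ref{lem:pump}, $\Cent_G(K)$ is finitely generated. By the same lemmas, $\widehat K$ is $\cL$-quasiconvex and finitely generated. The operation $K\mapsto\widehat K$ preserves inclusions and commutes with conjugation.

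Choose $K$ so that the torsion-free rank of $\widehat K$ is least possible. Let $g\in\comm_G(H)$. Then $K_1=K\cap g^{-1}Kg$ and $K_2=gK_1g^{-1}$ are finite-index subgroups of $K$. By minimality, $\widehat K_1$ and $\widehat K_2=g\widehat K_1g^{-1}$ have finite index in $\widehat K$. Hence $\comm_G(H)\leqslant\comm_G(\widehat K)$.

By Theorem~\ref{thm:main}, the subgroup $\comm_G(H)\cap\comm_G^0(\widehat K)$ has finite index in $\comm_G(H)$. Each of its elements centralizes a finite-index subgroup of $\widehat K$, hence one of $K$, and so lies in $\comm_G^0(H)$.
\end{proof}

\section{Commensurating HNN-extensions of free abelian groups}\label{sec:hnn}

In this section $G=G(A,L')$. The three parts of Theorem~\ref{thm:hnn} follow from Propositions~\ref{prop:rf}, \ref{prop:cat} and~\ref{prop:biaut}, respectively. The constructions of actions and embeddings below are those of \cite{LM}, with some shortcuts.

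Let $\alpha\colon G\to\Q^n\rtimes\langle A\rangle\leqslant GL(n+1,\Q)$ be the affine representation in which $L$ acts by translations and $t$ acts as $A$. It is injective on every conjugate of $L$. By a \emph{lattice} we mean a subgroup of $\Q^n$ isomorphic to $\Z^n$. The matrix $A$ is $GL(n,\Q)$-conjugate into $GL(n,\Z)$ if and only if $A\Lambda=\Lambda$ for some lattice $\Lambda$. If $A$ has finite order, then $\Lambda_0=\sum_iA^iL$ is such a lattice.

\begin{lemma}\label{lem:embed}
If $A\Lambda=\Lambda$ for some lattice $\Lambda$, then $G$ embeds in $\alpha(G)\times F$ for some finitely generated virtually free group $F$. If $A$ has finite order, then $\alpha(G)$ is virtually abelian and the image of the embedding has finite index.
\end{lemma}

\begin{proof}
Choose $m\ge1$ with $M=m\Lambda\leqslant L'$. Then $tMt^{-1}=AM=M$, so $M\lhd G$. The quotient $F=G/M$ is an HNN-extension of the finite group $L/M$, and hence is virtually free \cite[II.2.6]{Serre}. Since $\alpha$ is injective on $M$, the map $G\to\alpha(G)\times F$ is injective.

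If $A$ has finite order, then $\alpha(G)\leqslant\Lambda_0\rtimes\langle A\rangle$, so the abelian group $\alpha(M)$ has finite index in $\alpha(G)$. The image of $G$ contains $\alpha(M)\times\{1\}$ and projects onto $F$, so it has finite index in $\alpha(G)\times F$.
\end{proof}

The criterion for residual finiteness in the next statement is essentially due to Andreadakis, Raptis and Varsos \cite{ARV}. We prove it with the commutators traditionally used for Baumslag--Solitar groups.

\begin{prop}\label{prop:rf}
The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is linear;
\item[(ii)] $G$ is residually finite;
\item[(iii)] $L'=L$, or $L''=L$, or $A\Lambda=\Lambda$ for some lattice $\Lambda$.
\end{enumerate}
When these conditions hold, $G$ is linear over $\Q$.
\end{prop}

\begin{proof}
Finitely generated linear groups are residually finite \cite{Mal}, so (i) implies (ii).

Assume (ii), and suppose that $L'\ne L\ne L''$. Let $c$ and $d$ range over fixed representatives of the non-trivial cosets of $L'$ and of $L''$ in $L$, respectively. The finitely many commutators $[tct^{-1},d]$ are non-trivial by Britton's lemma \cite[IV.2]{LS}. Choose a finite-index subgroup $N\lhd G$ containing none of them, and put $M=N\cap L$.

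If $M\not\leqslant L'$, then some $c$ lies in $ML'$, and so $tct^{-1}\in NL$. If $M\not\leqslant L''$, then some $d$ lies in $ML''\subseteq N\,tLt^{-1}$. As $L$ is abelian, either case would put one of the commutators in $N$. Thus $M\leqslant L'\cap L''$, and both $tMt^{-1}$ and $t^{-1}Mt$ lie in $N\cap L=M$. So $M$ is a lattice with $AM=M$, which proves (iii).

Now assume (iii). If $A$ preserves a lattice, then $G$ is linear over $\Q$ by Lemma~\ref{lem:embed}, since finitely generated virtually free groups are linear over $\Q$. If $L'=L$ or $L''=L$, then the subgroups $t^iLt^{-i}$, $i\in\Z$, form a chain. Their union is the kernel of the map $G\to\Z$ that kills $L$ and sends $t$ to $1$, and $\alpha$ is injective on this union. So $G$ embeds in $\alpha(G)\times\Z$, and is again linear over $\Q$.
\end{proof}

For the next result we need two facts. A group acting properly and cocompactly by isometries on a \cat{} space acts by semi-simple isometries \cite[II.6.10]{BH}. If $\Z^n$ acts properly by semi-simple isometries on a \cat{} space, then its minimal set is a non-empty product $Y\times\E^n$, and it acts trivially on $Y$ and as a cocompact group of translations on $\E^n$. This is the Flat Torus Theorem \cite[II.7.1]{BH}.

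\begin{prop}\label{prop:cat}
The group $G$ is \cat{} if and only if $A$ preserves a Euclidean norm on $\R^n$, that is, if and only if $A$ is $GL(n,\R)$-conjugate into $O(n)$.
\end{prop}

\begin{proof}
If $A$ preserves a Euclidean norm, then $\alpha$ defines an isometric action of $G$ on $\E^n$. The Bass--Serre tree $\cT$ of the HNN-extension is locally finite and has one orbit of vertices, and each vertex stabilizer acts properly and cocompactly on $\E^n$. So the diagonal action on the \cat{} space $\E^n\times\cT$ is proper and cocompact.

Conversely, let $G$ act properly and cocompactly by isometries on a \cat{} space. By the facts above, there is a Euclidean norm on $\R^n$ such that each $c\in L$ has translation length $\|c\|$. Conjugate isometries have equal translation lengths, so $\|Ac\|=\|c\|$ for all $c\in L'$. By homogeneity and continuity, $A$ preserves the norm.
\end{proof}

Finally, recall that finitely generated virtually abelian groups are biautomatic \cite[Corollary~4.2.4]{Eps}, as are hyperbolic groups \cite[III.$\Gamma$.2.20]{BH}. Biautomaticity passes to finite direct products and to finite-index subgroups \cite[Theorems~4.1.1 and~4.1.4]{Eps}.

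\begin{prop}\label{prop:biaut}
If $A$ has finite order, then $G$ is biautomatic. If some finite-index subgroup of $G$ embeds in a biautomatic group, then $A$ has finite order.
\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:embed} and the facts just recalled.

For the second, let $G_0$ be a finite-index subgroup of $G$ that is also a subgroup of a biautomatic group, and put $H=L\cap G_0$. Some positive power of $t$ lies in $G_0$, and it commensurates $H$. By Theorem~\ref{thm:fg}, a further power $t^m$ with $m\ge1$ centralizes a finite-index subgroup of $H$. Applying $\alpha$, we see that $A^m$ fixes a lattice pointwise. Hence $A^m$ is the identity.
\end{proof}

This completes the proof of Theorem~\ref{thm:hnn}. In particular $G_P$ is \cat{} but not virtually biautomatic. Proposition~\ref{prop:biaut} also recovers \cite[Theorem~1.1]{Val}, by which $G_P$ is not a subgroup of any biautomatic group.

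\section{Closing remarks}\label{sec:closing}

\begin{rem}
The fellow traveller property enters Section~\ref{sec:polytope} only through Lemma~\ref{lem:length}. Hence Theorem~\ref{thm:main} holds for any regular language $\cL$ that maps onto $G$ and satisfies the inequality of that lemma, with $\cL$-quasiconvexity defined as before. For example, $\cL$ may be any regular language of geodesic words mapping onto $G$, since then $\ell(g)=|g|$.
\end{rem}

\begin{rem}
To compare $\ell(gz^jg^{-1})$ with $\ell(z^j)$ we used Lemma~\ref{lem:length} for multiplication on both sides. For an automatic structure its proof applies only to multiplication on the right. So our argument does not address the question, raised in \cite[Section~12]{LM}, of whether $G(A,L')$ can be automatic when $A$ has infinite order.
\end{rem}

\end{document}
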